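\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CI}{{\mathcal C}^\infty}
\newcommand{\CIc}{{\mathcal C}^\infty_{\rm c}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\defeq}{\stackrel{\rm def}{=}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Fractal upper bounds via wave packets]
{Fractal upper bounds for semiclassical resonances via wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

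\section{Introduction}
\label{in}

Consider a semiclassical Schr\"odinger operator such as
$P=-h^2\Delta+V(x)-1$, $V\in\CIc(\RR^n;\RR)$, whose symbol $p$ has no critical
points on $\Sigma\defeq p^{-1}(0)$. On a compact manifold an operator of this
kind has $\OO(h^{1-n})$ eigenvalues in $D(0,Ch)=\{z\in\CC:|z|<Ch\}$, in
agreement with the volume of the layer $|p|\leq Ch$. For an open system one
counts instead the {\em resonances}, $\Res(P)$, which are the poles of the
meromorphically continued resolvent, taken with multiplicities. Now only the
part of the layer where the flow $\Phi^t=\exp tH_p$ is trapped should
contribute. The relevant sets are
\[
\Gamma_\pm\defeq\{\rho\in\Sigma\;:\;\Phi^t\rho\not\to\infty,\ t\to\mp\infty\}\,,
\qquad K\defeq\Gamma_+\cap\Gamma_-\,.
\]
Sj\"ostrand and Zworski \cite[Theorem 3]{SZ} proved that if the flow is
hyperbolic on $K$, then
\begin{equation}
\label{eq:sz}
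|\Res(P)\cap D(0,Ch)|=\OO(h^{-\nu})
\end{equation}
whenever $2\nu+1$ exceeds the dimension of $K$. We give a short proof of their
theorem in its full generality.

Bounds involving the dimension of $K$ originate with Sj\"ostrand \cite{Sj90},
who treated analytic operators and larger spectral windows. Windows of size $h$
were reached for Schottky quotients by Guillop\'e, Lin and Zworski \cite{GLZ},
using zeta functions. The proof of \eqref{eq:sz} in \cite{SZ} is built on a
two-parameter $S_{\frac12}$ calculus and a second microlocalization at
$\Sigma$. Datchev and Dyatlov \cite{DD}, working on asymptotically hyperbolic
manifolds, replaced the second microlocalization by functional calculus. Theirs
is the simplest proof of a bound of this generality known to us. It retains the
$S_{\frac12}$ calculus, the regularized escape function of \cite{SZ}, the
Bony--Chemin theorem \cite{BC} on exponentials of operators, approximation by
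finite rank operators, and determinant estimates. None of these is used below.
A different route, through quantized Poincar\'e maps, is available when $K$ is
topologically one-dimensional \cite{NSZ}. For improved exponents close to the
real axis on hyperbolic quotients see \cite{Dy},\cite{Cu}.

Our assumptions are those of \cite{SZ}. The connected $n$-manifold $X$ is the
union of a compact piece and finitely many ends, each a copy of
$\RR^n\setminus B(0,R_0)$. It carries a smooth density equal to the Lebesgue
measure on the ends. The operator is self-adjoint on $L^2(X)$, and
\begin{gather}
\label{eq:a1}
\begin{gathered}
P=p^w(x,hD)+hp_1^w(x,hD;h)\,,\qquad p,\,p_1\in S^2(T^*X)\,,\\
p\geq\langle\xi\rangle^2/C\ \text{ for }|\xi|\geq C\,,\qquad
dp\neq0\ \text{ on }\Sigma\,,
\end{gathered}
\end{gather}
with $p$ real and independent of $h$. For some $R\geq R_0$, on functions
supported in $|x|>R$,
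\begin{equation}
\label{eq:a2}
P=\sum_{|\alpha|\leq2}a_\alpha(x;h)(hD_x)^\alpha\,,\qquad
\sum_{|\alpha|\leq2}a_\alpha(x;h)\xi^\alpha\longrightarrow\xi^2-1\,,\quad
|x|\to\infty\,.
\end{equation}
The $a_\alpha$ are bounded with all derivatives, uniformly in $h$, and the
second order part is uniformly elliptic and independent of $h$. Finally, for
some $\epsilon>0$ the $a_\alpha$ extend holomorphically to
\[
\{r\omega\;:\;\omega\in\CC^n,\ \dist(\omega,{\mathbb S}^{n-1})<\epsilon,\
r\in\CC,\ |r|>R,\ |\arg r|<\epsilon\}\,,
\]
and the convergence in \eqref{eq:a2} holds in this set, uniformly in $h$.

The flow is {\em hyperbolic} on $K$ if there is a continuous invariant
splitting, and $\lambda>0$, such that
\begin{gather}
\label{eq:hyp}
\begin{gathered}
T_\rho\Sigma=\RR H_p(\rho)\oplus E_+(\rho)\oplus E_-(\rho)\,,\qquad\rho\in K\,,\\
|d\Phi^{\mp t}v|\leq Ce^{-\lambda t}|v|\,,\qquad v\in E_\pm(\rho)\,,\quad t\geq0\,.
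\end{gathered}
\end{gather}
A weaker condition, also allowed in \cite{SZ}, is recalled in \S\ref{dyn}.
Write $K_\epsilon=\{\rho\in\Sigma:d(\rho,K)<\epsilon\}$ and let $\vol$ be the
Liouville measure on $\Sigma$. What we prove is a bound by a volume:

\begin{thm}
\label{t:1}
Let $P$ be as above, with a flow which is hyperbolic on $K$, either in the
sense of \eqref{eq:hyp} or in the weaker sense of \S\ref{dyn}. For every
$C_0>0$ there are $C,h_0>0$ such that
\[
|\Res(P)\cap D(0,C_0h)|\leq Ch^{1-n}\vol(K_{C\sqrt h})\,,\qquad 0<h<h_0\,.
\]
\end{thm}

The Minkowski dimension of $K$ is the infimum of the numbers $m$ for which
$\vol(K_\epsilon)=\OO(\epsilon^{2n-1-m})$ as $\epsilon\to0$. The dimension is
{\em pure} if the infimum is attained. Taking $m=2\nu+1$ in Theorem~\ref{t:1}
gives \cite[Theorem 3]{SZ}:

\begin{thm}[Sj\"ostrand--Zworski]
\label{t:2}
In the setting of Theorem \ref{t:1}, let $2\nu_0+1$ be the Minkowski dimension
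of $K$. For all $\nu>\nu_0$ and $C_0>0$ there is $C_1$ such that, for small $h$,
\[
|\Res(P)\cap D(0,C_0h)|\leq C_1h^{-\nu}\,.
\]
If the dimension is pure, this holds with $\nu=\nu_0$.
\end{thm}

We quote three things: the standard semiclassical calculus \cite{Zw}, the
description of resonances by complex scaling (\S\ref{rcs}), and the stable
manifold theory of hyperbolic sets (\S\ref{dyn}). No result of \cite{SZ} is
used.

Several ideas are borrowed. The logarithmic escape function, flattened at a
large multiple of $\sqrt h$, is from \cite{SZ}. Lemma \ref{l:dist}, and the use
of weighted norms on the FBI side for counting resonances, go back to
\cite{Sj90}. Averaging along the flow is a standard device, see
\cite{Sj90},\cite{Sj00}. Lemma \ref{l:pt} is in the tradition of \cite{CF} and
\cite[Chapter 3]{Ma}. Faure and Tsujii \cite{FT} used wave packets with
non-smooth weights in place of exotic calculi, for Ruelle resonances of Anosov
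flows. Our last step is a Hilbert--Schmidt bound, as in \cite{Dy},\cite{DG},
combined with the classical argument behind Schur's eigenvalue inequality. What
we have not seen elsewhere is that one pointwise transport inequality gives both
the weighted estimate and the localization to $|p|\leq Ch$, after which the
count is linear algebra.

\section{Outline of the proof}
\label{oop}

Resonances in $D(0,C_0h)$ are eigenvalues of a complex scaled operator
$P_\theta$. We take $\theta$ to be a large multiple of $h$, so that
$P_\theta=P-i\theta B$ is an $\OO(h)$ perturbation of $P$.

Let $T$ be an isometric wave packet transform. The phase space density $|Tu|^2$
satisfies Liouville's equation with a bounded error (Lemma \ref{l:pt}):
\begin{equation}
\label{eq:o1}
-h^{-1}\Im(TP_\theta u\cdot\overline{Tu})
=\tfrac12H_p|Tu|^2+(\theta/h)\Re b\,|Tu|^2+\text{error}\,,
\end{equation}
where $b$ is the symbol of $B$. The error is controlled by averages of $|Tu|^2$
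at the scale $\sqrt h$. We use \eqref{eq:o1} twice.

First we integrate it against a weight $W=e^{-2sG}$. The escape function $G$ is
essentially a time average of
\[
\log\frac{\delta+d(\bullet,\Gamma_-)}{\delta+d(\bullet,\Gamma_+)}\,,\qquad
\delta=M\sqrt h\,.
\]
Since $G$ is never quantized, it need only be Lipschitz. The main terms give a
gain proportional to $s$ outside an $\OO(\delta)$-neighbourhood $\Omega$ of $K$.
If $M$ is large, $W$ varies slowly at the scale $\sqrt h$, and the error is
bounded independently of $s$. So a function on which $P_\theta$ acts like an
eigenvalue in $D(0,C_0h)$ has a fixed share of its weighted mass in $\Omega$.

Second, \eqref{eq:o1} bounds the derivative of $|Tu|^2$ along the flow. The mass
is therefore spread along orbit segments of length $\sim1$, and a ball of radius
$\sqrt h$ receives only a fraction $\OO(\sqrt h)$ of it. This replaces the second
microlocalization.

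If there are $N$ resonances, we produce $N$ such functions by applying a
resolvent to an orthonormal family. Bessel's inequality then bounds $N$ by
$C\sqrt h\,h^{-n}$ times the volume of $\Omega$, which is Theorem \ref{t:1}.

\section{Preliminaries}

\subsection{Notation}
We put $|x|=R_0$ on the compact piece of $X$. Fix a Riemannian metric on $X$
which is Euclidean on the ends, and let $d$ be the distance of its Sasaki metric
on $T^*X$. The distance to the empty set is $+\infty$. The norm of $L^2(X)$ is
$\|\bullet\|$, the semiclassical Sobolev spaces are $H^k_h$, and inner products
are linear in the first argument. Throughout, $h$ is small.

\subsection{The flow near infinity}
Cauchy's estimates show that the convergence in \eqref{eq:a2} persists after
applying $|x|^{|\gamma|}\partial_x^\gamma$. Letting $h\to0$, the same is true
for $p-(\xi^2-1)$. Hence, on each set $\{|p|\leq{\rm const}\}$, the variable
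$\xi$ is bounded, $H_p$ is bounded with its derivatives, $\Phi^t$ is Lipschitz
uniformly for bounded $t$, and
\begin{equation}
\label{eq:dS}
d(\rho,\Sigma)\leq C|p(\rho)|\,.
\end{equation}
Also $H_p^2|x|^2\to8$ at infinity in $\Sigma$. We fix a large $R_1>R$ such that
$H_p^2|x|^2\geq1$ on $\Sigma\cap\{|x|\geq R_1\}$, and write
$\Sigma_r=\Sigma\cap\{|x|\leq r\}$. The next lemma is well known, see
\cite[Appendix]{GS}.

\begin{lem}
\label{l:trap}
The sets $\Gamma_\pm$ are closed and $K$ is a compact subset of $\{|x|<R_1\}$.
Let $r\geq R_1$. An orbit leaving $\Sigma_r$, in either direction of time, goes
to infinity without returning. For every neighbourhood $U$ of $K$ in $\Sigma$
there is $t_0$ such that
\begin{equation}
\label{eq:trap}
\Phi^{t_0}\rho,\ \Phi^{-t_0}\rho\in\Sigma_r\ \Longrightarrow\ \rho\in U\,.
\end{equation}
In particular, an orbit spends a total time at most $2t_0$ in
$\Sigma_r\setminus U$.
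\end{lem}
\begin{proof}
If $|x|\geq R_1$ and $\pm H_p|x|^2\geq0$ at $\rho\in\Sigma$, then by convexity
$|x|$ increases to infinity along $\Phi^{\pm t}\rho$, $t\geq0$. Every escaping
orbit reaches a point where both inequalities are strict, so escape is an open
condition. This gives the statements preceding \eqref{eq:trap}. The sets
$\Phi^{t}\Sigma_r\cap\Phi^{-t}\Sigma_r$, $t\geq0$, are compact and decrease to
$K$, which gives \eqref{eq:trap}. An orbit stays in $\Sigma_r$ during an interval
of time, and it can be outside $U$ only within $t_0$ of the endpoints.
\end{proof}

\subsection{Review of complex scaling}
\label{rcs}
Let $\chi\in\CI(\RR)$ be nondecreasing, equal to $0$ on $(-\infty,R_1+1]$ and to
$1$ on $[R_1+2,\infty)$. Deform each end by $x\mapsto e^{i\theta\chi(|x|)}x$,
restrict the holomorphic extension of $P$ to the deformed end, and pull it back
to $X$. This defines $P_\theta:H^2(X)\to L^2(X)$. We use the following fact
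\cite{SZ91},\cite[\S5]{Sj97}. For small $\theta>0$, the spectrum of $P_\theta$
in $\{|\arg(1+z)|<2\theta\}$ consists of isolated eigenvalues of finite
algebraic multiplicity, and these are the resonances of $P$ in that sector, with
their multiplicities. The sector contains $D(0,C_0h)$ if $\theta\geq C_0h$.

Define $B$ by
\[
P_\theta=P-i\theta B\,.
\]
This is a second order semiclassical differential operator supported in
$|x|\geq R_1+1$. By Cauchy's estimates its coefficients are bounded with all
derivatives, uniformly in $h$ and $\theta$. Together with \eqref{eq:a1} this
gives, for small $\theta$, the elliptic estimate
\begin{equation}
\label{eq:ell}
\|u\|_{H^2_h}\leq C(\|P_\theta u\|+\|u\|)\,.
\end{equation}
Let $b$ be the symbol of $B$ in the Euclidean coordinates. For $|x|\geq R_1+2$,
\[
b=\frac i\theta\sum_{|\alpha|\leq2}
\big(a_\alpha(e^{i\theta}x;h)e^{-i|\alpha|\theta}-a_\alpha(x;h)\big)\xi^\alpha\,,
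\qquad
\Re b=\frac{\sin2\theta}{\theta}\,\xi^2+o(1)\langle\xi\rangle^2\,,
\]
as $|x|\to\infty$, uniformly in $h$ and $\theta$. So $\Re b\geq1$ near infinity
in $\Sigma$. We can therefore fix $R_2>R_1$ and a real $\beta\in\CI(X)$,
independent of $h$ and $\theta$, with
\begin{equation}
\label{eq:beta}
\Re b\geq\beta\ \text{ on }\Sigma\,,\qquad
\beta=0\ \text{ for }|x|\leq R_1\,,\qquad
\beta=1\ \text{ for }|x|\geq R_2\,.
\end{equation}
No sign condition is needed in between. From now on $0<\theta\leq\sqrt h$, and
all constants in \S\S\ref{wp},\ref{ef} are uniform in $\theta$.

\section{Wave packets and weighted norms}
\label{wp}

\subsection{The transform}
Cover $X$ by finitely many charts $X_j$, $1\leq j\leq J$. We take one chart
$\{|x|>R\}$ in each end. The others are relatively compact, with coordinates in
which the density is the Lebesgue measure. Choose real $\chi_j,\tilde\chi_j$
supported in $X_j$ and constant near infinity in each end, with
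$\sum\chi_j^2=1$ and $\tilde\chi_j=1$ near $\supp\chi_j$. Fix
$\varphi\in\CIc(B(0,1))$ with $\|\varphi\|_{L^2}=1$. For
$\rho=(x,\xi)\in T^*X_j$ put, in the coordinates of $X_j$,
\[
\Lambda_\rho f(y)\defeq h^{-n/4}e^{i\langle y-x,\xi\rangle/h}
f\Big(\frac{y-x}{\sqrt h}\Big)\,,\qquad
\varphi_{j,\rho}\defeq\chi_j\Lambda_\rho\varphi\,,
\]
and let $\varphi_{j,\rho}=0$ for $\rho\notin T^*X_j$. We define
\[
Tu(\rho)\defeq\big(\langle u,\varphi_{j,\rho}\rangle\big)_{j=1}^J\in\CC^J\,,
\qquad d\mu\defeq(2\pi h)^{-n}dx\,d\xi\,.
\]
The function $Tu$ is smooth on $T^*X$. Plancherel's formula in $\xi$, followed
by integration in $x$, gives $\int|Tu|^2d\mu=\|u\|^2$.

Since $\xi\Lambda_\rho\varphi=hD_y\Lambda_\rho\varphi-\sqrt h\Lambda_\rho D\varphi$,
the same computation gives
$\int\langle\xi\rangle^2|Tu|^2d\mu\leq C\|u\|_{H^1_h}^2$. Hence
$\int_{|p|>L}|Tu|^2d\mu\leq CL^{-1}\|u\|^2_{H^1_h}$. In view of \eqref{eq:ell}
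we can fix $L\geq1$ so large that
\begin{equation}
\label{eq:high}
\|u\|_{H^2_h}^2\leq C\|P_\theta u\|^2+C\int_{|p|\leq L}|Tu|^2d\mu\,.
\end{equation}
The rest of the analysis takes place in
\[
\EE\defeq\{\rho\in T^*X\;:\;|p(\rho)|\leq2L\}\,.
\]

\subsection{The transport inequality}

\begin{lem}
\label{l:pt}
There is a bounded function $k\geq0$ on $[0,\infty)$, independent of $h$ and
$\theta$, with $k(r)=\OO(r^{-\infty})$ and the following property. For
$u\in H^2(X)$ put
\[
u^\sharp(\rho)\defeq\int k\big(d(\rho,\rho')/\sqrt h\big)|Tu(\rho')|\,d\mu(\rho')\,.
\]
Then, at every point of $\EE$,
\begin{gather}
\label{eq:p1}
|Tu|\leq u^\sharp\,,\qquad|TP_\theta u-p\,Tu|\leq\sqrt h\,u^\sharp\,,\\
\label{eq:p2}
\Big|\Im(TP_\theta u\cdot\overline{Tu})+\frac h2H_p|Tu|^2
+\theta\Re b\,|Tu|^2\Big|\leq h\,(u^\sharp)^2\,.
\end{gather}
\end{lem}
\begin{proof}
Call a family $g_\rho\in L^2(X)$, $\rho\in\EE$, {\em localized} if for every $N$
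\[
|Tg_\rho(\rho')|\leq C_N\langle d(\rho,\rho')/\sqrt h\rangle^{-N}\,,\qquad
\rho'\in T^*X\,,
\]
uniformly in $\rho$, $h$ and $\theta$. Since $T$ is an isometry, we then have
$|\langle u,g_\rho\rangle|\leq u^\sharp(\rho)$ with
$k(r)=\inf_NC_N\langle r\rangle^{-N}$. Only finitely many families will occur,
so one $k$ serves for all of them.

We claim that $g_\rho=\Lambda_\rho f$ is localized if $f$ stays in a bounded
subset of ${\mathcal S}(\RR^n)$, and both $x$ and $\supp g_\rho$ lie in
$\supp\tilde\chi_j$. Write $\rho'=(x',\xi')$ in the chart $X_l$, and let
$\gamma$ be the change of coordinates from $X_l$ to $X_j$. If
$\langle g_\rho,\varphi_{l,\rho'}\rangle\neq0$, then $\gamma$ is defined, with
bounded derivatives, in a ball of fixed size around $x'$. The substitution
$y=x'+\sqrt hw$ shows that $|\langle g_\rho,\varphi_{l,\rho'}\rangle|$ is the
modulus of the Fourier transform, at $(\xi'-{}^t\gamma'(x')\xi)/\sqrt h$, of
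\[
\overline{\varphi(w)}\,\chi_l(x'+\sqrt hw)\,
f\Big(\frac{\gamma(x'+\sqrt hw)-x}{\sqrt h}\Big)\,e^{i\langle r(w),\xi\rangle}\,,
\]
where $r(w)=h^{-1}\big(\gamma(x'+\sqrt hw)-\gamma(x')-\sqrt h\gamma'(x')w\big)$.
This function is supported in $|w|\leq1$. There $r$ and its derivatives are
bounded, and $\xi$ is bounded on $\EE$. So all derivatives of the function are
$\OO(\langle(\gamma(x')-x)/\sqrt h\rangle^{-\infty})$. The claim follows, as
\[
d(\rho,\rho')\leq C|\gamma(x')-x|+C|\xi'-{}^t\gamma'(x')\xi|\,.
\]
In particular $\varphi_{j,\rho}$ is localized.

We now compute $P\varphi_{j,\rho}$, and may assume that $x$ is within $\sqrt h$
of $\supp\chi_j$. The operator $(1-\tilde\chi_j)P\chi_j$ vanishes if $X_j$ is an
end. Otherwise its kernel is $\OO(h^\infty)$ in $\CI$, and has fixed compact
support by \eqref{eq:a2} and the symmetry of $P$. So
$h^{-1}(1-\tilde\chi_j)P\varphi_{j,\rho}$ is localized. In the chart, using the
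left quantization,
\[
\tilde\chi_jP\chi_j=\chi_j\,(\tilde\chi_jp)(y,hD)+hq(y,hD)\,,
\]
where $q$ is bounded in $S^2$ and vanishes for $y\notin\supp\tilde\chi_j$. For
any $a\in S^2$, rescaling and Taylor's formula give
\[
\begin{split}
a(y,hD)\Lambda_\rho\varphi&=\Lambda_\rho\big(a(x+\sqrt hw,\xi+\sqrt hD_w)\varphi\big)\\
&=\Lambda_\rho\big(a(\rho)\varphi
+\sqrt h\,(a'_x(\rho)\cdot w+a'_\xi(\rho)\cdot D_w)\varphi+hf\big)\,.
\end{split}
\]
Here $f$ is bounded in $\mathcal S$, because the Taylor remainder and all its
derivatives are $\OO(\langle(w,\eta)\rangle^4)$, with $\eta$ dual to $w$.
Consequently
\begin{gather*}
P\varphi_{j,\rho}=p(\rho)\varphi_{j,\rho}+\sqrt h\,g^1_\rho+hg^2_\rho\,,\qquad
g^1_\rho=\chi_j\Lambda_\rho\big((p'_x\cdot w+p'_\xi\cdot D_w)\varphi\big)\,,\\
B^*\varphi_{j,\rho}=\overline{b(\rho)}\varphi_{j,\rho}+\sqrt h\,g^3_\rho\,,
\end{gather*}
with localized $g^1,g^2,g^3$. On the other hand, differentiating the definition
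of $\Lambda_\rho$ with respect to $\rho$ gives
\[
ihH_p\varphi_{j,\rho}=\langle\xi,p'_\xi\rangle\varphi_{j,\rho}+\sqrt h\,g^1_\rho\,.
\]
Pairing these identities with $u$ we obtain
\begin{gather*}
TPu=p\,Tu+\OO(\sqrt h)u^\sharp\,,\qquad TBu=b\,Tu+\OO(\sqrt h)u^\sharp\,,\\
TPu=(p-\langle\xi,p'_\xi\rangle)Tu-ihH_pTu+\OO(h)u^\sharp\,.
\end{gather*}
The function $p-\langle\xi,p'_\xi\rangle$ is real and $\theta\sqrt h\leq h$. So
\eqref{eq:p1} and \eqref{eq:p2} hold up to constant factors, which we absorb
into $k$.
\end{proof}

\subsection{Weights}
For a continuous weight $W$, bounded above and below for each $h$, put
\[
\langle u,v\rangle_W\defeq\int W\,Tu\cdot\overline{Tv}\,d\mu\,,\qquad
\|u\|_W^2\defeq\langle u,u\rangle_W\,.
\]
The point of the next lemma is that $C_*$ does not depend on $m$.

\begin{lem}
\label{l:w}
There is a constant $C_*$ with the following property. Let $m\geq1$, let $M$ be
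large enough depending on $m$, and suppose that
\begin{equation}
\label{eq:temp}
W(\rho)\leq W(\rho')\Big(1+\frac{d(\rho,\rho')}{M\sqrt h}\Big)^m\,,\qquad
\rho,\rho'\in T^*X\,.
\end{equation}
Then, for $\rho\in\EE$,
\begin{gather}
\label{eq:w1}
W(\rho)u^\sharp(\rho)^2\leq
C_*\int\langle d(\rho,\bullet)/\sqrt h\rangle^{-2n-2}\,W|Tu|^2d\mu\,,\\
\label{eq:w2}
\int_\EE W(u^\sharp)^2d\mu\leq C_*\|u\|_W^2\,.
\end{gather}
\end{lem}
\begin{proof}
A ball of radius $r\sqrt h$ which meets $\EE$ has $\mu$-measure at most
$Cr^{2n}$. Hence the integral of $\langle d(\rho,\rho')/\sqrt h\rangle^{-2n-2}$
over $\EE\times T^*X$ in either variable is bounded, uniformly in the other one.
By the Cauchy--Schwarz inequality and \eqref{eq:temp},
\[
W(\rho)u^\sharp(\rho)^2\leq C\int k(r)(1+r/M)^m\,W|Tu|^2d\mu\,,\qquad
r=d(\rho,\bullet)/\sqrt h\,.
\]
For $r\leq M/m$ we have $(1+r/M)^m\leq e$. For $r\geq M/m$ we have
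$k(r)(1+r)^m\leq\langle r\rangle^{-2n-2}$, once $M$ is large. This proves
\eqref{eq:w1}, and \eqref{eq:w2} follows by integration.
\end{proof}

\section{A Lipschitz escape function}
\label{ef}

\subsection{Dynamical assumptions}
\label{dyn}
The weaker hyperbolicity condition of \cite[\S5]{Sj90},\cite[\S7.1]{SZ} is
needed only at zero energy, where it reads as follows.
\begin{itemize}
\item Each point of $K$ has a neighbourhood in $\Sigma$ in which $\Gamma_\pm$ is
a disjoint union of closed ${\mathcal C}^1$ submanifolds of a fixed dimension,
called leaves. The tangent space $E^\pm_\rho$ to the leaf through $\rho$ depends
continuously on $\rho\in\Gamma_\pm$.
\item Over $K$ the bundles $E^\pm$ are invariant and transversal, and the
quotient by $E^\pm$ is contracted as $\pm t\to\infty$. That is, for $\rho\in K$,
$v\in T_\rho\Sigma$ and $t\geq0$,
\begin{equation}
\label{eq:weak}
E^+_\rho+E^-_\rho=T_\rho\Sigma\,,\qquad
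\dist\big(d\Phi^{\pm t}v,E^\pm_{\Phi^{\pm t}\rho}\big)\leq Ce^{-\lambda t}|v|\,.
\end{equation}
\end{itemize}
Under \eqref{eq:hyp} we put $E^\pm_\rho=\RR H_p(\rho)\oplus E_\pm(\rho)$, and
\eqref{eq:weak} holds as well.

\medskip\noindent
{\bf Remark.} In \cite{SZ} the leaves fill the tails over an interval of
energies. If they lie in energy surfaces, the condition above is obtained by
restriction to $\Sigma$. The hypothesis can also be read with $T_\rho(T^*X)$ in
place of $T_\rho\Sigma$, as in the proof of \cite[Proposition 7.4]{SZ}. That
version implies ours too. Indeed, suppose $dp$ vanished on $E^+\cap E^-$ at a
point of $K$, hence along its orbit. Then $dp=\alpha_++\alpha_-$ along the orbit,
for unique covectors $\alpha_\pm$ annihilating $E^\pm$. These are invariant and
bounded, so the contraction forces $\alpha_\pm=0$, contrary to $dp\neq0$. Thus
$dp\neq0$ on $E^+\cap E^-$, and the intersections of the leaves with $\Sigma$
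have the properties listed above.

\medskip
We identify a neighbourhood of $\rho_0\in K$ in $\Sigma$ with a neighbourhood of
$0$ in $T_{\rho_0}\Sigma$ by the exponential map. Then
$d(\rho,\rho')=(1+o(1))|\rho-\rho'|$ as $\rho,\rho'\to\rho_0$.

\begin{lem}
\label{l:graph}
Assume either form of hyperbolicity, and let $\rho_0\in K$, $\eta>0$. There is
$r>0$ such that each $\sigma\in\Gamma_\pm$ with $|\sigma|<r$ lies on a graph
\[
\{\sigma+e+f(e)\;:\;e\in E^\pm_{\rho_0},\ |e|\leq r\}\subset\Gamma_\pm\,,
\]
where $f(0)=0$ and $f$ has Lipschitz constant at most $\eta$.
\end{lem}
\begin{proof}
Under the weaker assumption, in a small ball around $\rho_0$ the tangent spaces
of the leaves have slope at most $\eta$ over $E^\pm_{\rho_0}$. The orthogonal
projection of a leaf to $E^\pm_{\rho_0}$ is then a local diffeomorphism. Since
the leaf is closed, segments lift to it for as long as the lift stays in the
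ball, and their length grows by a factor at most $1+\eta$. Lifting the radii
issuing from the projection of $\sigma$ gives the graph.

Now assume \eqref{eq:hyp}, and consider $\Gamma_+$. By Lemma \ref{l:trap}, $K$ is
a locally maximal compact hyperbolic set. We use two classical facts about such
sets, the stable manifold and in-phase theorems \cite[Chapters 5,\,6]{FH}.
\begin{itemize}
\item The local unstable manifolds $W^u_\epsilon(\rho)$, $\rho\in K$, are
${\mathcal C}^1$ discs of size $\epsilon$, tangent to $E_+(\rho)$ at $\rho$, and
they depend continuously on $\rho$ in the ${\mathcal C}^1$ topology. Backward
orbits of their points approach that of $\rho$.
\item For each small $\epsilon$, a point whose backward orbit stays close enough
to $K$ belongs to some $W^u_\epsilon(\rho)$, $\rho\in K$.
\end{itemize}
If $\sigma\in\Gamma_+$ is close to $K$, its backward orbit remains in
$\Sigma_{R_1}$. It stays close to $K$, by \eqref{eq:trap} for times beyond $t_0$
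and by continuity before that. So, as $\sigma\to\rho_0$, we have
$\sigma\in W^u_\epsilon(\rho)$ with $\epsilon\to0$ and $\rho\to\rho_0$. For a
fixed small $\epsilon_0$, the discs
$\bigcup_{|t|<\epsilon_0}\Phi^tW^u_{\epsilon_0}(\rho)\subset\Gamma_+$ contain
$\sigma$. They converge in ${\mathcal C}^1$ to a disc tangent to $E^+_{\rho_0}$ at
$\rho_0$, so they contain the required graphs. For $\Gamma_-$ reverse time.
\end{proof}

\subsection{Distances to the tails}
Hyperbolicity enters the rest of the proof only through the next lemma.

\begin{lem}
\label{l:dist}
There are $t_1,C>0$ such that, for $\rho\in\Sigma$ near $K$,
\[
d(\Phi^{\pm t_1}\rho,\Gamma_\pm)\leq\tfrac14\,d(\rho,\Gamma_\pm)\,,\qquad
d(\rho,K)\leq C\big(d(\rho,\Gamma_+)+d(\rho,\Gamma_-)\big)\,.
\]
\end{lem}
\begin{proof}
Fix $t_1$ so that $Ce^{-\lambda t_1}\leq1/8$ in \eqref{eq:weak}. By compactness
it is enough to treat $\rho$ near a given $\rho_0\in K$. Let $\sigma_\pm$ be
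points of $\Gamma_\pm$ nearest to $\rho$. They tend to $\rho_0$ with $\rho$.

Put $\ell=d(\rho,\sigma_+)$ and $\rho_1=\Phi^{t_1}\rho_0$. In coordinates at
$\rho_0$ and $\rho_1$, as $\rho\to\rho_0$,
\[
\Phi^{t_1}\rho-\Phi^{t_1}\sigma_+=d\Phi^{t_1}(\rho_0)(\rho-\sigma_+)+o(\ell)=e+w\,,
\]
where, by \eqref{eq:weak}, we can take $e\in E^+_{\rho_1}$, $|e|=\OO(\ell)$ and
$|w|\leq\ell/8+o(\ell)$. By Lemma \ref{l:graph} at $\rho_1$, the set $\Gamma_+$
contains a point $\Phi^{t_1}\sigma_++e+o(\ell)$. Hence
$d(\Phi^{t_1}\rho,\Gamma_+)\leq\ell/8+o(\ell)$. The case of $\Gamma_-$ is
symmetric.

For the second inequality, transversality provides linear maps
$\pi_\pm:T_{\rho_0}\Sigma\to E^\pm_{\rho_0}$ with $\pi_+-\pi_-=I$. Let $f_\pm$
describe the graphs through $\sigma_\pm$. If $\eta$ is small, the map
\[
v\longmapsto\sigma_--\sigma_++f_-(\pi_-v)-f_+(\pi_+v)
\]
is a contraction of the ball $|v|\leq2|\sigma_+-\sigma_-|$. At its fixed point,
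\[
\sigma_++\pi_+v+f_+(\pi_+v)=\sigma_-+\pi_-v+f_-(\pi_-v)\in\Gamma_+\cap\Gamma_-=K\,,
\]
and this point is within $C|\sigma_+-\sigma_-|$ of $\sigma_+$.
\end{proof}

\subsection{Construction of the escape function}

\begin{prop}
\label{p:G}
There are constants $\kappa,C_2\geq1$ such that for every small $\delta>0$ there
is a bounded function $G\leq0$ on $T^*X$, supported in the interior of $\EE$ and
continuously differentiable along the flow, with the following properties.
First, $G\leq\log\delta$ on $\{|p|\leq L\}$. Second,
\begin{equation}
\label{eq:G1}
|G(\rho)-G(\rho')|\leq C_2\log\big(1+d(\rho,\rho')/\delta\big)\,,\qquad
|H_pG|\leq C_2\,.
\end{equation}
Third, with $\Omega\defeq\{\rho\in T^*X:d(\rho,K)\leq C_2\delta\}$,
\begin{equation}
\label{eq:G2}
H_pG+\kappa\Re b\geq\tfrac14-C_2|p|/\delta-C_2{\bf 1}_\Omega\quad\text{on }\EE\,.
\end{equation}
\end{prop}
\begin{proof}
All constants in this proof are independent of $\delta$. Call a
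$\delta$-dependent function $f$ on $\EE$ {\em admissible} if
\[
|f|\leq C\log(1/\delta)\,,\qquad
|f(\rho)-f(\rho')|\leq C\log\big(1+d(\rho,\rho')/\delta\big)\,.
\]
Admissible functions are $\OO(1/\delta)$-Lipschitz and form a vector space
containing $1$ and $\log\delta$. The space is stable under composition with
$\Phi^t$, uniformly for bounded $t$. It is also stable under multiplication by
uniformly bounded and Lipschitz functions, since by concavity
\begin{equation}
\label{eq:conc}
\min(1,r)\log(1/\delta)\leq\log(1+r/\delta)\,,\qquad r\geq0\,.
\end{equation}

We start with the admissible functions
\[
G_0\defeq\log\frac{\delta+d_-}{\delta+d_+}\,,\qquad
a_0\defeq G_0\circ\Phi^{t_1}-G_0\,,\qquad
d_\pm\defeq\min\big(1,d(\bullet,\Gamma_\pm)\big)\,.
\]
As $\Gamma_\pm$ are invariant and $\Phi^{\pm t_1}$ are Lipschitz,
$d_\pm\circ\Phi^{t_1}$ is comparable to $d_\pm$ on $\EE$. So $|a_0|\leq C$, and
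we fix $\kappa\geq1$ with $|a_0|\leq\kappa-1$ for all $\delta$. By Lemma
\ref{l:dist}, in a small neighbourhood $U\subset\Sigma_{R_1}$ of $K$,
\[
a_0\geq\log\frac{\delta+4d_-}{\delta+d_-}+\log\frac{\delta+d_+}{\delta+d_+/4}\,.
\]
Both terms are nonnegative. Outside $K_{C\delta}$, with $C$ large, the same lemma
gives $\max(d_+,d_-)\geq2\delta$, and then one of the terms is at least
$\log2>\frac12$. In view of \eqref{eq:beta}, the bounded function
$a\defeq a_0+\kappa\beta$ satisfies
\[
a\geq\tfrac12\quad\text{on }(U\setminus K_{C\delta})\cup(\Sigma\setminus\Sigma_{R_2})\,.
\]

By Lemma \ref{l:trap}, an orbit spends a bounded time in
$\Sigma_{R_2}\setminus U$. We can therefore fix $t_2$ so large that
\[
\bar a(\rho)\defeq\frac1{t_2}\int_0^{t_2}a(\Phi^t\rho)\,dt\geq\frac14
\]
for every $\rho\in\Sigma$ whose orbit avoids $K_{C\delta}$ for $0\leq t\leq t_2$.
Since $K$ is invariant, this includes all $\rho\in\Sigma\setminus K_{C'\delta}$,
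for some $C'$. The function
\[
G_1\defeq\int_0^{t_1}G_0\circ\Phi^t\,dt
+\int_0^{t_2}\Big(1-\frac t{t_2}\Big)\,a\circ\Phi^t\,dt
\]
is admissible, and $H_pG_1=a_0-a+\bar a=\bar a-\kappa\beta$ is bounded and
admissible.

Take $\psi\in\CIc((-2L,2L);[0,1])$ equal to $1$ on $[-L,L]$, and put
\[
G\defeq\psi(p)\,(G_1+C\log\delta)\,,
\]
with $C$ so large that $G_1+C\log\delta\leq\log\delta$ on $\EE$. Then
$H_pG=\psi(p)H_pG_1$, and \eqref{eq:G1} follows from admissibility. If one of the
two points is outside $\EE$, we use \eqref{eq:conc} and the Lipschitz continuity
of $\psi(p)$.

Finally, $H_pG+\kappa\Re b$ is bounded and $\OO(1/\delta)$-Lipschitz on $\EE$.
By \eqref{eq:beta} it is at least $\bar a\geq\frac14$ on
$\Sigma\setminus K_{C'\delta}$. For $C_2$ large, boundedness gives \eqref{eq:G2}
on $\Omega$ and where $|p|\geq\delta$. Any other point $\rho$ is, by
\eqref{eq:dS}, within $C|p(\rho)|$ of $\Sigma\setminus K_{C'\delta}$, and there
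\eqref{eq:G2} follows from the Lipschitz bound.
\end{proof}

\section{Proof of the main result}
\label{pmr}

Given $C_0$, we fix, in this order,
\[
s\defeq4(C_0+C_*+3)\,,\qquad\tau\defeq C_2s\,,\qquad M\geq\tau\sqrt{C_*}\,,
\]
with $M$ large enough for Lemma \ref{l:w} to apply with $m=2C_2s$. We then put
\[
\delta=M\sqrt h\,,\qquad\theta=\kappa sh\,,\qquad W=e^{-2sG}\,,\qquad
Z=h^{-1}P_\theta-i\tau\,,
\]
where $G$ is given by Proposition \ref{p:G}. For small $h$ we have
$C_0h\leq\theta\leq\sqrt h$. The weight satisfies \eqref{eq:temp} by
\eqref{eq:G1}. Moreover $W\geq1$ everywhere, $W=1$ outside $\EE$, and
$W\geq\delta^{-2}$ on $\{|p|\leq L\}$. From now on constants may depend on $s$
and $M$.

\subsection{The weighted estimate}

\begin{prop}
\label{p:main}
For small $h$ and all $u\in H^2(X)$,
\begin{equation}
\label{eq:main}
\|Zu\|_W\|u\|_W\geq(\tau+C_0+1)\|u\|_W^2-\tau\int_\Omega W|Tu|^2d\mu\,.
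\end{equation}
\end{prop}
\begin{proof}
We may assume that $\|u\|_W=1$ and $\|Zu\|_W\leq\tau+C_0+1$, since otherwise
there is nothing to prove. Then $\|P_\theta u\|_W=\OO(h)$. Below, $o(1)$ refers
to $h\to0$ and is uniform in such $u$. The lower bounds on $W$ and
\eqref{eq:high} give
\begin{equation}
\label{eq:small}
\|u\|_{H^2_h}^2\leq C(h^2+\delta^2)=o(1)\,,\qquad
\int_\EE W|Tu|^2d\mu\geq1-\|u\|^2=1-o(1)\,.
\end{equation}
Since $T$ is an isometry and $P$ is symmetric,
\[
\Im\langle P_\theta u,u\rangle_W=-\theta\Re\langle Bu,u\rangle
+\int_\EE(W-1)\Im(TP_\theta u\cdot\overline{Tu})\,d\mu\,.
\]
The first term on the right is $o(h)$ by \eqref{eq:small}. In the second we use
\eqref{eq:p2}, $0\leq W-1\leq W$, and \eqref{eq:w2}. We also integrate by parts:
\[
\tfrac12\int(W-1)H_p|Tu|^2d\mu=s\int(H_pG)\,W|Tu|^2d\mu\,.
\]
This is legitimate because $W$ is Lipschitz, $H_p$ preserves $\mu$ and is bounded
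on $\EE$, and $|Tu|^2$ and $H_p|Tu|^2$ are integrable on $\EE$, the latter by
\eqref{eq:p2} and \eqref{eq:w2}. As $\int_\EE|b||Tu|^2d\mu\leq C\|u\|^2=o(1)$, we
obtain
\[
-h^{-1}\Im\langle P_\theta u,u\rangle_W\geq
s\int_\EE(H_pG+\kappa\Re b)\,W|Tu|^2d\mu-C_*-o(1)\,.
\]
We insert \eqref{eq:G2}. By the Cauchy--Schwarz inequality, \eqref{eq:p1} and
\eqref{eq:w2},
\[
\int_\EE\frac{|p|}\delta\,W|Tu|^2d\mu
\leq\frac{\|P_\theta u\|_W+\sqrt{C_*h}}{\delta}
=\frac{\sqrt{C_*}}M+o(1)\leq\frac1\tau+o(1)\,.
\]
Using \eqref{eq:small} once more,
\[
-h^{-1}\Im\langle P_\theta u,u\rangle_W\geq
\frac s4-1-C_*-o(1)-\tau\int_\Omega W|Tu|^2d\mu\,.
\]
Here $s/4-1-C_*=C_0+2$, and the left hand side equals
$-\Im\langle Zu,u\rangle_W-\tau\leq\|Zu\|_W-\tau$.
\end{proof}

\subsection{Spreading along the flow}

\begin{prop}
\label{p:spread}
For small $h$, all $\rho\in\Omega$ and all $u\in H^2(X)$,
\[
W(\rho)|Tu(\rho)|^2\leq C\sqrt h\,\big(\|u\|_W^2+\|Zu\|_W^2\big)\,.
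\]
\end{prop}
\begin{proof}
Put $F=W|Tu|^2$. By \eqref{eq:p2}, \eqref{eq:w2} and $|H_pW|\leq CW$,
\begin{equation}
\label{eq:bv}
\int_{T^*X}F\,d\mu+\int_\EE|H_pF|\,d\mu\leq C\big(\|u\|_W^2+\|Zu\|_W^2\big)\,.
\end{equation}
By \eqref{eq:p1} and \eqref{eq:w1},
\[
F(\rho)\leq C_*\int\langle d(\rho,\bullet)/\sqrt h\rangle^{-2}F\,d\mu\,.
\]
Since $H_p\neq0$ on the compact set $K$, there is a flow box in $\EE$ centered at
$\rho$, of size independent of $\rho$ and $h$. It has coordinates $(t,\sigma)$,
$|t|,|\sigma|<c$, in which $H_p=\partial_t$, $d(\rho,\bullet)\geq|t|/C$, and
$d\mu$ is comparable to $h^{-n}dt\,d\sigma$. Outside the box the kernel
$\langle d(\rho,\bullet)/\sqrt h\rangle^{-2}$ is $\OO(h)$. Inside, for each
$\sigma$,
\[
\int_{-c}^c\langle t/\sqrt h\rangle^{-2}F\,dt\leq\pi\sqrt h\,\sup_{|t|<c}F
\leq C\sqrt h\int_{-c}^c\big(F+|\partial_tF|\big)\,dt\,.
\]
It remains to integrate in $\sigma$ and apply \eqref{eq:bv}.
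\end{proof}

\subsection{Proof of Theorem \ref{t:1}}
Let $V\subset H^2(X)$ be the sum of the generalized eigenspaces of $P_\theta$ for
the eigenvalues in $D(0,C_0h)$. By \S\ref{rcs}, $N=\dim V$ is the number to be
estimated. We give $V$ the inner product $\langle\bullet,\bullet\rangle_W$ and
regard $Z$ as an operator on $V$. Its eigenvalues $\zeta_1,\dots,\zeta_N$ satisfy
$|\zeta_j|\leq\tau+C_0$. The integral in \eqref{eq:main} is at most $\|u\|_W^2$,
so $\|Zu\|_W\geq\|u\|_W$. Thus $Z$ is invertible on $V$ and $\|Z^{-1}\|\leq1$.

Choose an orthonormal basis $e_1,\dots,e_N$ of $V$ in which $Z$ is triangular,
and put $u_j=Z^{-1}e_j$. Then
\[
\|u_j\|_W\geq|\langle Z^{-1}e_j,e_j\rangle_W|=|\zeta_j|^{-1}\geq(\tau+C_0)^{-1}\,.
\]
In other words $\|Zu_j\|_W=1\leq(\tau+C_0)\|u_j\|_W$, and \eqref{eq:main} gives
\begin{equation}
\label{eq:low}
\tau\int_\Omega W|Tu_j|^2d\mu\geq\|u_j\|_W^2\geq(\tau+C_0)^{-2}\,.
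\end{equation}

On the other hand, fix $\rho\in\Omega$. By Proposition \ref{p:spread}, each of
the $J$ components of $v\mapsto W(\rho)^{1/2}(TZ^{-1}v)(\rho)$ is a linear
functional on $V$ of norm at most $Ch^{1/4}$. By Bessel's inequality,
\begin{equation}
\label{eq:up}
\sum_{j=1}^NW(\rho)|Tu_j(\rho)|^2\leq C\sqrt h\,.
\end{equation}
Summing \eqref{eq:low} over $j$ and using \eqref{eq:up}, we get
$N\leq C\sqrt h\,\mu(\Omega)$. Near $K$, identify $T^*X$ with a part of
$\Sigma\times\RR$, with $p$ as the second coordinate. Then
$\Omega\subset K_{C\delta}\times[-C\delta,C\delta]$, and so
\[
N\leq Ch^{\frac12-n}\,\delta\,\vol(K_{C\delta})
\leq C'h^{1-n}\vol(K_{C'\sqrt h})\,.
\]
This proves Theorem \ref{t:1}, and with it Theorem \ref{t:2}. \qed

\medskip\noindent
{\bf Remark.} With no assumption on the flow, the conclusions of Proposition
\ref{p:G} hold for $G=\psi(p)\log\delta$, $\kappa=1$ and
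$\Omega=\{|x|\leq R_2+1,\ |p|\leq\delta\}$. The arguments of this section then
give the general bound $\OO(h^{1-n})$ of \cite[Theorem 2]{SZ}.

\end{document}
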